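\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Exact threshold for nonlinear matter-wave emission in binary Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the threshold for matter-wave emission from a trapped one- or two-component condensate whose interactions are switched on beyond a point outside the trap. For the full time-dependent Gross-Pitaevskii equations, we prove that no finite-energy solution can keep more than a critical number of particles in the trap on time average. When the nonlinear region is far enough from an arbitrary trap, or the trap is a wide enough square well, a stationary state attains the bound exactly. For a distant nonlinear boundary $x_0$, the critical density tends to $3|\mu_0|/2$ and the critical number is asymptotic to $27|\mu_0|/[32\phi_0(x_0)^2]$, where $\phi_0$ and $\mu_0$ are the linear ground state and its energy. We also obtain the exact dependence of the threshold on the inter-species coupling. Finally, we show that the matter released from an overloaded ground state is self-bound, and derive a relation between the norm and the velocity of the emitted solitons.
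\end{abstract}

\maketitle

\section{Introduction}

Bright solitons do not spread, which makes them a natural output for pulsed atom lasers~\cite{carr04}. They can be extracted from a Bose-Einstein condensate (BEC) without opening the trap, by making the interactions attractive in a region that overlaps the tail of the cloud~\cite{rodas05,carpentier10}. The same equation describes the emission of spatial solitons from an optical waveguide with a self-focusing cladding~\cite{wright}.

In binary BECs, chains of alternating solitons support the collective excitations known as supersolitons~\cite{novoa08}. Such chains can be seeded by modulational instability~\cite{feijoo13}. Brazhnyi, Novoa and Jisha~\cite{bnj} showed numerically that they can also be produced one soliton at a time, by nonlinear emission from two uncoupled components. Their scheme rests on a threshold condition: emission starts when the amplitude at the boundary of the nonlinear region exceeds a value $U_{cr}$.

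To our knowledge, this threshold has only been estimated. Reference~\cite{rodas05} uses a Gaussian ansatz. Reference~\cite{bnj} uses a waveguide cut-off argument, which covers neither a gap between the trap and the nonlinear region nor cross-coupling at the boundary. Stationary states of layered media are known exactly~\cite{akhmediev}, and their stability is understood~\cite{jones,gss}. However, the end of a stationary branch does not imply emission, because an overloaded cloud might remain trapped in an oscillating or chaotic state.

This work has two aims. The first is to exclude that possibility. We prove a bound on the trapped population that holds for all initial conditions and any trap of finite range, and we show that it is attained for distant boundaries and for wide square wells. The resulting formula for $U_{cr}$ contains the wide-trap estimate of Ref.~\cite{bnj} as its zero-gap limit. The second aim is to apply the bound to binary BECs, including cross-coupling, and to establish that the released matter is self-bound.

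The proof combines momentum balance with a frequency analysis of the field at the boundary. Momentum balance at a nonlinear interface underlies the equivalent-particle theory of Ref.~\cite{aceves}, and time-spectral analysis at a point was used for concentrated nonlinearities in Ref.~\cite{komech}. Identifying a threshold with the disappearance of stationary profiles is the usual criterion for nonlinear supratransmission~\cite{geniet}. The closest rigorous result we know is due to Tao~\cite{tao}, who used virial identities to bound the non-radiating mass independently of the data. That result concerns radial defocusing equations in dimension at least eleven and has no sharp constant.

Section II introduces the model. In Sec.~III we construct the critical stationary state, and in Sec.~IV we prove that no solution retains more particles than it does. Section V treats binary BECs and the emitted solitons.

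\section{Physical model}

In the units of Ref.~\cite{bnj}, a cigar-shaped binary BEC obeys the Gross-Pitaevskii equations
\begin{equation}\label{gpe}
i\partial_tu_j=-\tfrac12\partial_x^2u_j+V(x)u_j-H(x-x_0)\sum_{l=1,2}c_{jl}|u_l|^2u_j ,
\end{equation}
where $H$ is the Heaviside function and $c_{12}=c_{21}$. Positive $c_{jl}$ are attractive. The \emph{scalar case} is $u_2=0$, $c_{11}=1$. It also describes each component in the uncoupled regime, in which Ref.~\cite{bnj} generates its trains.

The trap $V$ is any bounded real potential that vanishes for $|x|>d$ and has a bound state. Its normalized ground state is $\phi_0>0$, with energy $\mu_0<0$. We assume a positive gap $L=x_0-d$. The super-Gaussian trap used for the trains in Ref.~\cite{bnj} is smaller than $10^{-11}$ in modulus for $|x|>3$, and is of this type once truncated there.

Let $\rho=|u_1|^2+|u_2|^2$ and $W(u)=\sum_{j,l}c_{jl}|u_j|^2|u_l|^2$. The number of particles $N=\int\rho\,dx$ and the energy
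\begin{equation}
E=\sum_j\int\left(\tfrac12|\partial_xu_j|^2+V|u_j|^2\right)dx-\tfrac12\int_{x_0}^\infty W\,dx
\end{equation}
are conserved. By the standard Cauchy theory~\cite{cazenave}, data in the Sobolev space $H^1$ give a unique global solution that depends continuously on the data. Data in $H^2$ give solutions in $C(\mathbb R;H^2)\cap C^1(\mathbb R;L^2)$. The Gagliardo-Nirenberg inequality yields
\[
B:=\sup_t\sum_j\|u_j(t)\|_{H^1}^2\le C(|E|+N+N^3).
\]
Here and below $C$ denotes positive constants, and $\|\cdot\|$ is the $L^2$ norm.

We define the trapped number, the boundary density and the long-time average by
\begin{equation}
N_t(t)=\int_{-x_0}^{x_0}\rho\,dx,\qquad \rho_0(t)=\rho(x_0,t),\qquad
\langle f\rangle=\limsup_{T\to\infty}\frac1T\int_0^Tf\,dt .
\end{equation}
The couplings will enter through the single number
\begin{equation}\label{gamma}
\gamma=\min\Big\{\sum_{j,l}c_{jl}\nu_j\nu_l:\ \nu_j\ge0,\ \nu_1+\nu_2=1\Big\},
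\end{equation}
for which $W\ge\gamma\rho^2$. In the scalar case we set $\gamma=1$.

\section{Stationary problem}

We start with the scalar case. For $\mu=-k^2/2$ with $k\ge0$, let $y$ be the solution of $-\frac12y''+Vy=\mu y$ that is a positive multiple of $e^{kx}$ for $x\le-d$, normalized by $\int_{-x_0}^{x_0}y^2dx=1$. Put
\[
Y=y(x_0),\qquad Y'=y'(x_0),\qquad s=Y'/(kY).
\]
Whenever $|s|<1$, the usual matching to a soliton~\cite{akhmediev} gives a stationary state $U(x)e^{-i\mu t}$ with
\begin{equation}\label{state}
U(x)=\begin{cases}k\sqrt{1-s^2}\;y(x)/Y,&x\le x_0,\\ k\sech[k(x-x_0)-\operatorname{artanh}s],&x\ge x_0.\end{cases}
\end{equation}
Its populations are
\begin{equation}\label{pop}
N_t=\frac{k^2(1-s^2)}{Y^2},\qquad N=N_t\left[1+\frac{y(-x_0)^2}{2k}\right]+k(1+s).
\end{equation}

For a parameter $p>0$, we introduce three quantities that depend only on the linear problem:
\begin{equation}\label{Nc}
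D_p(\mu)=Y'^2+2(p+\mu)Y^2,\qquad \Phi(p)=\inf_{\mu\le0}D_p(\mu),\qquad
N_c=\inf_{p:\,\Phi(p)>0}\frac{p^2}{\Phi(p)} .
\end{equation}
The number $N_c$ will be the emission threshold. We evaluate it in two regimes.

\emph{(A) Distant boundary.} The trap is arbitrary and fixed, and $L\to\infty$. We set
\[
\kappa=\sqrt{2|\mu_0|},\qquad \tau=1,\qquad \epsilon=2\phi_0(x_0).
\]

\emph{(B) Wide square well.} Here $V=V_0<0$ on $[-d,d]$, the gap $L$ is fixed, and $d\to\infty$. We set
\[
\kappa=\sqrt{2|V_0|},\qquad \tau=\tanh\kappa L,\qquad \epsilon=\frac{\pi}{2\kappa d^{3/2}\cosh\kappa L}.
\]

In both regimes $\epsilon\to0$. Statements about them hold for all $L$, respectively all $d$, beyond some finite value.

\begin{lemma}\label{lem1}
Let $p$ range over a compact subset of $(\kappa^2/2,\infty)$, and let
\[
\Delta_p(\eta)=\kappa^2(\tau\eta-1)^2+(2p-\kappa^2)\eta^2 .
\]
In both regimes there is a parametrization $\mu=\mu(\eta)$ such that, in the $C^2$ norm on bounded intervals of $\eta$,
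\begin{equation}\label{lim}
k\to\kappa,\qquad Y/\epsilon\to\eta,\qquad Y'/\epsilon\to\kappa(\tau\eta-1),\qquad y(-x_0)=O(\epsilon).
\end{equation}
For $\eta$ in compact subsets of $(0,\infty)$, $y>0$ on $(-\infty,x_0]$. For $\mu$ outside the image of a fixed bounded interval, $D_p(\mu)>2\epsilon^2\min\Delta_p$.
\end{lemma}

\begin{proof}
Write $y=\psi/\sqrt n$, where $\psi$ is an unnormalized solution and $n=\int_{-x_0}^{x_0}\psi^2dx$.

(A) Take $\psi=e^{k(x+d)}$ for $x\le-d$. For $k>0$ and $x\ge d$ we have $\psi=\alpha(k)e^{k(x-d)}+\beta(k)e^{-k(x-d)}$. The Jost coefficient $\alpha$ has a simple zero at $\kappa$ and no larger zeros, and $\beta(\kappa)>0$. With $a=\alpha e^{kL}$ and $b=\beta e^{-kL}$,
\[
nD_p=k^2(a-b)^2+(2p-k^2)(a+b)^2=2p(a+b)^2-4k^2ab .
\]
Note that $\epsilon$ is a constant multiple of $e^{-\kappa L}$. Fix a small $\delta_0>0$ with $(\kappa+\delta_0)^2<2p$ for all $p$ considered.

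For $k\ge\kappa+\delta_0$, both $|\beta/\alpha|$ and $\alpha^{-2}\int_{-\infty}^d\psi^2dx$ are bounded. This follows from continuity and from the fact that $\psi$ and $\psi'/k$ equal $e^{k(x+d)}[1+O(1/k)]$ at large $k$. Hence $|b/a|\le Ce^{-2kL}$, $nD_p\ge pa^2$ and $n\le Ca^2$. Thus $D_p\ge1/C$.

For $0\le k\le\kappa-\delta_0$, put $S=\psi(x_0)^2+\psi'(x_0)^2$. Then $nD_p\ge S/C$. Transfer matrices within the gap have norm at most $C(1+L)e^{kL}$, so $n\le C(1+L)^3e^{2kL}S$. Thus $D_p/\epsilon^2\to\infty$ uniformly.

For $|k-\kappa|\le\delta_0$, we have $nD_p\ge(a^2+b^2)/C$ and $n\le C(1+a^2)$. Therefore $D_p=O(\epsilon^2)$ forces $a^2+b^2=O(\epsilon^2)$, and then $|k-\kappa|\le C|\alpha\beta|=C|ab|=O(\epsilon^2)$. These values of $k$ are covered by bounded $\eta$ in
\[
k=\kappa+(2\eta-1)e^{-2\kappa L}\beta(\kappa)/\alpha'(\kappa).
\]
After division by $\beta(\kappa)e^{-\kappa L}$, the quantities $a$ and $b$ tend to $2\eta-1$ and $1$. Also $n\to\int_{\mathbb R}\psi(x;\kappa)^2dx$ and $\psi(-x_0)=e^{-kL}$. This gives (\ref{lim}). The convergence is uniform on complex discs in $\eta$, so it extends to derivatives.

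(B) For $k\ge\kappa$, $y$ is positive and increasing, so $Y^2\ge1/(2x_0)$. The identity $(y'^2-k^2y^2)'=2V(y^2)'$ gives $Y'^2-k^2Y^2\ge-\kappa^2Y^2$. Hence $D_p\ge(2p-\kappa^2)/(2x_0)\gg\epsilon^2$.

For $k<\kappa$, put $\zeta=\sqrt{\kappa^2-k^2}$ and take $\psi=\sin[\zeta(x+d)+\arcsin(\zeta/\kappa)]$ in the well. Let $\vartheta$ be the phase of this sine at $x=d$. If $\vartheta\le\pi/2$, then $y$ is again increasing and the previous lower bound holds.

If $\vartheta>\pi/2$, we use $n\le Cd$ and the fixed length of the gap to get $D_p\ge(\sin^2\vartheta+\zeta^2)/(Cd)$. Thus $D_p=O(\epsilon^2)=O(d^{-3})$ forces $\zeta=O(1/d)$ and $\vartheta=m\pi+O(1/d)$, with a bounded integer $m\ge1$. The variable $\xi=\kappa\tan\vartheta/\zeta$ is then bounded. It determines $\zeta$ through
\[
2\zeta d+\arcsin(\zeta/\kappa)-\arctan(\zeta\xi/\kappa)=m\pi .
\]
By the implicit function theorem, $2\zeta d\to m\pi$ in $C^2$ as a function of $\xi$. Direct integration gives $n/d\to1$ in the same sense.

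Now propagate $\psi$ across the gap and set $\eta=-\cosh\kappa L\,(\xi\cosh\kappa L+\sinh\kappa L)$. This gives
\[
(Y,Y')/\epsilon\to(-1)^{m+1}m\,\big(\eta,\ \kappa(\tau\eta-1)\big),
\]
while $\psi(-x_0)=\zeta e^{-kL}/\kappa$. For $m=1$ this is (\ref{lim}). For $m\ge2$, $D_p/\epsilon^2\to m^2\Delta_p\ge4\min\Delta_p$.

It remains to check positivity. On $(-\infty,d]$, it follows in (A) from $k\to\kappa$. It follows in (B) because $\eta>0$ implies $\xi<0$ and so $\vartheta<\pi$. In the gap, $y$ is a combination of two exponentials and is positive at both ends.
\end{proof}

For $\eta>0$, Eqs.~(\ref{pop}) and (\ref{lim}) give $s\to\tau-1/\eta$. They also show that $N-N_t=O(1)$, and that both $\epsilon^2N_t$ and $\epsilon^2N$ converge in $C^1$ to
\begin{equation}\label{F}
F(s)=\kappa^2(1-s^2)(\tau-s)^2 .
\end{equation}
Since $F'=2\kappa^2(\tau-s)(2s^2-\tau s-1)$, the function $F$ increases from $s=-1$ to a maximum at
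\begin{equation}\label{sstar}
s_*=\tfrac14\left(\tau-\sqrt{\tau^2+8}\right).
\end{equation}

\begin{proposition}\label{prop}
In both regimes there are a number $p_*$ with $\Phi(p_*)>0$ and a nodeless stationary state $U_*$ such that
\begin{equation}\label{crit}
U_*(x_0)^2=p_*,\qquad N_t[U_*]=p_*^2/\Phi(p_*).
\end{equation}
They satisfy $p_*\to\kappa^2(1-s_*^2)$ and $\epsilon^2N_t[U_*]\to F(s_*)$. Moreover, for each fixed $\sigma\in(0,1)$ and small enough $\epsilon$, there is an orbitally stable nodeless state with $N_t=\sigma N_t[U_*]$.
\end{proposition}

\begin{proof}
The function $\Delta_p$ is strictly convex and has a positive minimum. By Lemma~\ref{lem1}, $\Phi(p)$ is therefore positive and is attained at a unique $\mu_p$, which depends continuously on $p$. The corresponding $\eta$ tends to $\kappa^2\tau/(\kappa^2\tau^2+2p-\kappa^2)>0$, and $s$ tends to $-(2p-\kappa^2)/(\kappa^2\tau)$. Hence, at $\mu=\mu_p$,
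\[
k^2(1-s^2)-p\ \longrightarrow\ \kappa^2-\frac{(2p-\kappa^2)^2}{\kappa^2\tau^2}-p .
\]
The limit decreases strictly for $p>\kappa^2/2$ and vanishes at $p=\kappa^2(1-\tau s_*)/2=\kappa^2(1-s_*^2)$. So the left side vanishes at some nearby $p_*$. Let $U_*$ be the state (\ref{state}) at $\mu_{p_*}$. Then $U_*(x_0)^2=p_*$ and
\[
\Phi(p_*)=[2p_*-k^2(1-s^2)]Y^2=p_*Y^2 .
\]
Together with (\ref{pop}), this proves (\ref{crit}).

By (\ref{F}), a state with $N_t=\sigma N_t[U_*]$ exists with $s$ tending to a point of $(-1,s_*)$. Consider
\[
\mathcal L_-=-\tfrac12\partial_x^2+V-\mu-H(x-x_0)U^2,\qquad \mathcal L_+=\mathcal L_--2H(x-x_0)U^2 .
\]
Their essential spectrum is $[|\mu|,\infty)$. By Ref.~\cite{gss}, $U$ is orbitally stable in $H^1$ under three conditions: $\mathcal L_-\ge0$ with kernel spanned by $U$; $\mathcal L_+$ has exactly one negative eigenvalue and no kernel; and $dN/dk>0$.

The first condition holds because $U>0$.

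For the second, $\mathcal L_+$ annihilates $U$ on $x<x_0$ and $-U'$ on $x>x_0$. Since $s<0$, both functions are positive up to and including $x_0$. By the ground-state representation on each half-line, the quadratic form of $\mathcal L_+$ is strictly positive on nonzero functions that vanish at $x_0$. These form a subspace of codimension one, so there is at most one nonpositive eigenvalue. It is negative because $\int U\mathcal L_+U\,dx<0$.

For the third, the Wronskian identity gives
\begin{equation}\label{wr}
\frac{d(ks)}{dk}=\frac{2k}{Y^2}\int_{-\infty}^{x_0}y^2dx>0 .
\end{equation}
Thus $ds/dk>0$ when $s<0$, and $F'(s)>0$ implies $dN/dk>0$.
\end{proof}

\section{Exact condition for matter-wave emission}

We now return to the binary system, with an arbitrary trap and any gap $L>0$.

\begin{theorem}\label{th1}
The number $N_c$ is positive and finite. If $\gamma>0$ and $\Phi(p)>0$, every $H^1$ solution of Eq.~(\ref{gpe}) satisfies
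\begin{equation}\label{main}
\big\langle\gamma\Phi(p)N_t+(\gamma\rho_0-p)^2\big\rangle\le p^2 .
\end{equation}
In particular,
\begin{equation}\label{cap}
\langle N_t\rangle\le N_c/\gamma .
\end{equation}
For each $\sigma>0$ there is a constant $C=C(V,x_0,\gamma,\sigma)$ such that every time interval of length $C(1+B)$ contains an instant at which $N_t\le(1+\sigma)N_c/\gamma$.
\end{theorem}

The physical argument is as follows. The momentum of the matter in $x>x_0$ is bounded, so the mean momentum flux through $x_0$ must vanish. Interactions contribute a positive flux, quadratic in the boundary density. The trap must compensate for it, but the trap is linear and its contribution can be bounded frequency by frequency. The next lemma provides that bound.

\begin{lemma}\label{lem2}
Let $0<\Lambda<\Phi(p)$. For real $\omega$ and $w\in H^2(-\infty,x_0)$, put
\[
f=\tfrac12w''+(\omega-V)w,\qquad G=|w'|^2+2\omega|w|^2 .
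\]
There is a constant $C$, independent of $\omega$ and $w$, such that
\begin{equation}\label{Q}
Q[w]:=G(x_0)+2p|w(x_0)|^2-\Lambda\int_{-x_0}^{x_0}|w|^2dx\ \ge\ -C\|f\|\big(\|f\|+\|w\|_{H^1}\big),
\end{equation}
with norms taken on $(-\infty,x_0)$.
\end{lemma}

\begin{proof}
We use
\begin{equation}\label{Gp}
G'=4\,{\rm Re}\big[(f+Vw)\bar w'\big],\qquad G(-\infty)=0 ,
\end{equation}
and distinguish three frequency ranges.

(i) \emph{$\omega\ge\omega_1$, for any fixed $\omega_1>0$.} Here $G'\le4|f||w'|+2|V|G/\sqrt{2\omega_1}$. Gronwall's inequality gives $0\le G\le C\|f\|\|w'\|$ on $(-\infty,x_0]$. Since $|w|^2\le G/(2\omega_1)$, Eq.~(\ref{Q}) follows.

(ii) \emph{$\omega=-k^2/2$ with $k\ge k_1$ large.} Write $w=ze^{k(x-x_0)}+h$ with $z=w(x_0)$. Then $h(x_0)=0$ and
\[
h''-(k^2+2V)h=2f+2Vze^{k(x-x_0)} .
\]
If $k^2\ge1+2\sup|V|$, multiplying by $\bar h$ and integrating gives $\|h\|_{H^1}\le2\|f\|+C|z|e^{-kL}$. Hence
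\[
\|w\|^2+\int_{-d}^d|w'|^2dx\le C\|f\|^2+C\big(k^{-1}+k^2e^{-2kL}\big)|z|^2 .
\]
By (\ref{Gp}), $Q[w]$ is at least $2p|z|^2-4\|f\|\|w'\|$ minus a constant times the left side of this inequality. For $k_1$ large, the term $2p|z|^2$ absorbs the other terms in $|z|^2$. This step is valid for all $p,\Lambda>0$.

(iii) \emph{$-k_1^2/2\le\omega\le\omega_1$.} For $\omega\le0$, use $k$ and $y$ from Sec.~III with $\mu=\omega$. For $\omega>0$, put $k=0$ and let $y$ be the normalized solution at energy $\omega$ with $y(-x_0)>0$ and $y'(-x_0)=0$. This family is continuous in $\omega$. For $\omega\le0$ we have $Q[y]=D_p(\omega)-\Lambda\ge\Phi(p)-\Lambda$. We can therefore choose $\omega_1$ so that $Q[y]\ge1/C$ on the whole range.

Let $r=w'-kw$. If $\omega\le0$, then $r'+kr=2f$ on $x<-x_0$, so $(|r|^2)'\le4|f||r|$ there. If $\omega>0$, then $|r|^2\le G$ and we use (\ref{Gp}). In both cases
\[
|r(-x_0)|^2\le C\|f\|\|w\|_{H^1}.
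\]
On $[-x_0,x_0]$ write $w=Ay+h$ with $h(-x_0)=0$, so that $h'(-x_0)=r(-x_0)$. Variation of constants gives $\|h\|_{C^1}\le C(|r(-x_0)|+\|f\|)$, uniformly on this compact range of $\omega$. Consequently
\[
Q[w]\ge|A|^2/C-C|A|\,\|h\|_{C^1}-C\|h\|_{C^1}^2\ge-C'\|h\|_{C^1}^2 ,
\]
which proves (\ref{Q}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Step (ii) with $w=y$ and $p=\Lambda=1$ shows that $D_1\ge1$ for $k\ge k_1$. If $2p>\max(2,k_1^2)$, then $D_p\ge1$ for these $k$, and $D_p$ is continuous and positive for $0\le k\le k_1$. Thus $\Phi(p)>0$ and $N_c<\infty$.

Consider first $H^2$ data. Let $\theta(t)$ be real, Lipschitz and compactly supported, with $\int\theta^2dt=1$. Define
\[
w_j(x,\omega)=\frac1{\sqrt{2\pi}}\int\theta(t)u_j(x,t)e^{i\omega t}dt ,
\]
and let $f_j$ and $G_j$ be as in Lemma~\ref{lem2}.

On $x<x_0$ the equation is linear, and $f_j$ is the Fourier transform of $i\theta'u_j$. We integrate (\ref{Q}) over $\omega$ and sum over $j$. Plancherel's theorem and the Cauchy-Schwarz inequality give
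\begin{equation}\label{left}
\Lambda\int\theta^2N_t\,dt\le\sum_j\int G_j(x_0)\,d\omega+2p\int\theta^2\rho_0\,dt+CB\big(\|\theta'\|+\|\theta'\|^2\big).
\end{equation}

On $x>x_0$, the function $\frac12w_j''+\omega w_j$ is the transform of $i\theta'u_j-\theta\sum_lc_{jl}|u_l|^2u_j$. Also
\[
G_j(x_0)=-4\,{\rm Re}\int_{x_0}^\infty\big(\tfrac12w_j''+\omega w_j\big)\bar w_j'\,dx,\qquad
4\sum_{j,l}c_{jl}|u_l|^2\,{\rm Re}(u_j\partial_x\bar u_j)=\partial_xW .
\]
Plancherel's theorem now yields the momentum balance
\begin{equation}\label{right}
\sum_j\int G_j(x_0)\,d\omega=-\int\theta^2\,W|_{x=x_0}\,dt-4\int\theta\theta'P\,dt ,
\end{equation}
where $P=\sum_j{\rm Im}\int_{x_0}^\infty\bar u_j\partial_xu_j\,dx$ satisfies $|P|\le B$.

We insert (\ref{right}) in (\ref{left}), use $W\ge\gamma\rho^2$ and complete the square:
\begin{equation}\label{finite}
\int\theta^2\big[\gamma\Lambda N_t+(\gamma\rho_0-p)^2\big]dt\le p^2+CB\big(\|\theta'\|+\|\theta'\|^2\big).
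\end{equation}
Only the $H^1$ norms on the support of $\theta$ enter this estimate. It therefore extends to all $H^1$ data by continuous dependence.

Take $\theta$ constant on $[0,T]$, with linear ramps of unit length at both ends. Then $\theta^2=1/(T+2/3)$ on $[0,T]$ and $\|\theta'\|\to0$ as $T\to\infty$. Letting $T\to\infty$ and then $\Lambda\to\Phi(p)$ proves (\ref{main}) and (\ref{cap}).

At $\mu=\mu_0$ we have $s=-1$. By (\ref{wr}), nonzero states (\ref{state}) exist just below $\mu_0$, so (\ref{cap}) implies $N_c>0$.

Finally, choose $p$ and $\Lambda$ with $p^2/\Lambda\le(1+\sigma/2)N_c$. On an interval of length $T$, take for $\theta$ a half-period of a sine, for which $\|\theta'\|=\pi/T$. Then (\ref{finite}) gives the last assertion.
\end{proof}

\begin{theorem}\label{th2}
In regimes (A) and (B), the largest value of $\langle N_t\rangle$ over all scalar $H^1$ solutions is exactly $N_c$. It is attained by $U_*$. With $U_{cr}=U_*(x_0)$,
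\begin{equation}\label{Ucr}
U_{cr}^2\to\frac{\kappa^2}{2}\left[1+\frac\tau4\left(\sqrt{\tau^2+8}-\tau\right)\right],\qquad
\epsilon^2N_c\to\kappa^2(1-s_*^2)(\tau-s_*)^2 .
\end{equation}
In particular, for every trap, as $x_0\to\infty$,
\begin{equation}\label{univ}
U_{cr}^2\to\frac32|\mu_0|,\qquad N_c=\frac{27|\mu_0|}{32\,\phi_0(x_0)^2}\,[1+o(1)] .
\end{equation}
\end{theorem}

\begin{proof}
Theorem~\ref{th1} gives $N_t[U_*]\le N_c$. Equations~(\ref{Nc}) and (\ref{crit}) give the reverse inequality. The limits follow from Proposition~\ref{prop}, with $s_*=-1/2$ in regime (A).
\end{proof}

The threshold is thus sharp from both sides. Any fixed fraction of $N_c$ is held by a stable state, whereas no solution can hold an excess over $N_c$, however small. The equality $N_c=N_t[U_*]$ is exact at finite $L$ or $d$. Only the closed forms (\ref{Ucr}) and (\ref{univ}) are asymptotic.

Reference~\cite{bnj} defines the critical amplitude at the local maximum $N_{max}$ of the total number. By (\ref{F}), $N_{max}=N_c+O(1)$, and that amplitude has the same limit as ours. For a wide well, the cut-off estimate of Ref.~\cite{bnj} tends to $U_{cr}^2=|V_0|$, which is Eq.~(\ref{Ucr}) at $\tau\to0$. As the gap opens, Eq.~(\ref{Ucr}) increases monotonically to $3|V_0|/2$. This accounts for the growth of $U_{cr}$ with $x_0$ that was found there numerically for wide traps. Equation~(\ref{univ}) gives the constant at which $U_{cr}$ was seen to saturate.

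Setting $p=p_*$ in (\ref{main}) gives, in the scalar case,
\begin{equation}\label{osc}
\left\langle\frac{N_t}{N_c}+\Big(\frac{\rho_0}{U_{cr}^2}-1\Big)^2\right\rangle\le1 .
\end{equation}
Persistent oscillations of the boundary density therefore keep the retained population below $N_c$. This is consistent with the use of oscillating clouds to trigger emission~\cite{bnj}.

\section{Emission and soliton trains in binary BECs}

We first include cross-coupling at the boundary. Minimizing (\ref{gamma}) gives
\begin{equation}
\gamma=\begin{cases}\dfrac{c_{11}c_{22}-c_{12}^2}{c_{11}+c_{22}-2c_{12}},&c_{12}<\min(c_{11},c_{22}),\\[2mm] \min(c_{11},c_{22}),&\text{otherwise}.\end{cases}
\end{equation}
Thus $\gamma>0$ exactly when $c_{11},c_{22}>0$ and $c_{12}>-\sqrt{c_{11}c_{22}}$.

\begin{theorem}\label{th3}
In regimes (A) and (B), the largest value of $\langle N_t\rangle$ over all $H^1$ solutions of Eq.~(\ref{gpe}) is exactly $N_c/\gamma$ if $\gamma>0$. If $\gamma\le0$, there are stationary states with arbitrarily large $N_t$.
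\end{theorem}

\begin{proof}
A minimizer $\nu$ of (\ref{gamma}) satisfies $\sum_lc_{jl}\nu_l=\gamma$ whenever $\nu_j>0$. For $\gamma>0$, the profiles $\sqrt{\nu_j/\gamma}\,U_*$ therefore form a stationary state, and it attains (\ref{cap}). For $\gamma=0$, the profiles $\sqrt{N\nu_j}\,\phi_0$ are stationary for every $N$.

For $\gamma<0$ and $s<-1$, take the profiles $\sqrt{\nu_j/|\gamma|}\,U$, where $U=k\sqrt{s^2-1}\,y/Y$ for $x\le x_0$ and $U=k/\sinh[k(x-x_0)+\operatorname{arcoth}|s|]$ for $x\ge x_0$. By Lemma~\ref{lem1}, $Y$ has a simple zero near $\eta=0$, at which $Y'<0$. As $Y\to0^+$, we have $s\to-\infty$ and $N_t\to\infty$.
\end{proof}

For $c_{11}=c_{22}=1$ and $|c_{12}|<1$, the total threshold is $2N_c/(1+c_{12})$. It diverges at $c_{12}=-1$, the value used for supersolitons in Ref.~\cite{bnj}. If that repulsion already acted at $x_0$, no amount of loading would guarantee emission.

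Next we show that the released matter cannot be only dispersive radiation. Let $\chi_0$ equal $1$ for $|x|\le d$, $\cos[\pi(|x|-d)/2L]$ for $d<|x|<x_0$, and $0$ elsewhere. Let $\chi_\pm$ equal $\sqrt{1-\chi_0^2}$ for $\pm x>0$ and $0$ elsewhere. The field on the nonlinear side is $q_j=\chi_+u_j$, and its energy in a homogeneous medium is
\[
E_0[q]=\tfrac12\int\Big(\sum_j|\partial_xq_j|^2-W(q)\Big)dx .
\]
The released number $R=N-\int\chi_0^2\rho\,dx$ satisfies $R\ge N-N_t$ and $R\ge\sum_j\|q_j\|^2$.

\begin{theorem}\label{th4}
Let $\gamma>0$ and fix $\sigma>0$. In regime (A), take data with $N\ge(1+\sigma)N_c/\gamma$ and $E\le(\mu_0+\delta)N$, where $0\le\delta\to0$. Then every sufficiently long time interval contains an instant at which
\begin{equation}\label{bound}
R\ge\frac{\sigma N}{2+2\sigma},\qquad E_0[q]\le-\big[|\mu_0|-O(\delta+L^{-2})\big]R .
\end{equation}
\end{theorem}

The energy condition holds for the kicked ground states $u_j=\sqrt{N_j}\,\phi_0e^{iv_jx}$, with $\delta=\max_jv_j^2/2$.

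\begin{proof}
The three cutoffs satisfy $\sum\chi^2=1$ and $\sum\chi'^2\le\pi^2/(4L^2)$, and
\[
\int|u_j'|^2dx=\sum_\chi\int|(\chi u_j)'|^2dx-\int\sum_\chi\chi'^2|u_j|^2dx .
\]
The linear energy of $\chi_0u$ is at least $\mu_0(N-R)$, and that of $\chi_-u$ is nonnegative. Since $W\ge0$ and $q=u$ for $x>x_0$,
\[
E\ge\mu_0(N-R)+E_0[q]-\frac{\pi^2N}{8L^2}.
\]
Hence, at all times,
\[
E_0[q]\le-|\mu_0|R+\Big(\delta+\frac{\pi^2}{8L^2}\Big)N .
\]
Theorem~\ref{th1} provides instants at which $N_t\le(1+\sigma/2)N_c/\gamma$. At those instants $R\ge\sigma N/(2+2\sigma)$, and (\ref{bound}) follows.
\end{proof}

Consider one uncoupled component with $c_{jj}=1$. Then $-E_0\le\frac12\|q\|^2\sup|q|^2$, and both $E_0$ and $\|q\|$ are conserved in a homogeneous medium. If $q$ evolves in such a medium, its peak density therefore never falls below $2|\mu_0|-o(1)$.

The soliton content follows from the trace formulas of the inverse scattering transform~\cite{faddeev}. For a generic Schwartz field containing solitons of norms $n_i$ and velocities $v_i$, they read
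\[
\|q\|^2=\sum_in_i+N_r,\qquad E_0=\sum_i\Big(\frac{n_iv_i^2}{2}-\frac{n_i^3}{24}\Big)+E_r ,
\]
with radiation terms $N_r,E_r\ge0$. By (\ref{bound}), every such field close enough to $q$ in $H^1$ obeys
\begin{equation}\label{sum}
\sum_in_i\,(n_i^2-12v_i^2)\ge\big[24|\mu_0|-o(1)\big]R .
\end{equation}
Since $\sum_in_i\le[1+o(1)]R$, at least one of its solitons satisfies
\begin{equation}\label{law}
n^2\ge24|\mu_0|+12v^2-o(1).
\end{equation}
Equality is the energy balance for a train of identical solitons emitted from the ground state without radiation.

Reference~\cite{bnj} reports $\mu_0\approx-0.182$ and a train velocity $v\approx0.54$. Equality in (\ref{law}) then gives $n\approx2.80$. The soliton norm reported there, for the same trap and a different $x_0$, is $2.8$. This agreement suggests that those trains are emitted with very little radiation.

Finally, the threshold theorem allows the two outputs to be interwoven without kicks and without tuning the load to $N_{max}$. Take $c_{12}=0$ and load both species in the same multiple of $\phi_0$, with any trapped number above $N_c$ in each. Switch on $c_{11}=1$ at $t=0$ and $c_{22}=1$ at $t=t_d$. Both species must emit, by Theorem~\ref{th1}. By uniqueness,
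\begin{equation}
u_2(x,t)=e^{-i\mu_0t_d}\,u_1(x,t-t_d),\qquad t\ge t_d .
\end{equation}
The second output is thus an exact delayed copy of the first. If pulses of the first species reach a detector at times $t_1<\dots<t_J$, the species alternate there for every $0<t_d<\min_i(t_{i+1}-t_i)$.

\section{Conclusions}

We have proved that a trap next to an attractive region retains at most $N_c/\gamma$ particles on time average, whatever the initial state. The number $N_c$ is fixed by the linear trap and the position of the boundary, and $\gamma$ by the three couplings. For distant boundaries and wide square wells the bound is attained, which replaces earlier estimates by an exact emission condition for the time-dependent equations. For a distant boundary, the matter released from an overloaded ground state is self-bound.

Several questions remain open. For narrow traps with a short gap, the bound holds but we have not shown that it is attained. With cross-coupling, we have not studied the stability of the state that attains it. A repulsive cross-coupling that starts at a second boundary $x_{00}>x_0$, as in the supersoliton simulations of Ref.~\cite{bnj}, adds a term of unfavorable sign to Eq.~(\ref{right}) and is not covered. Finally, Eq.~(\ref{sum}) constrains the emitted solitons collectively, but does not determine their number or prove that they are regularly spaced.

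\begin{thebibliography}{99}

\bibitem{carr04} L. D. Carr and J. Brand, Phys. Rev. A {\bf 70}, 033607 (2004).

\bibitem{rodas05} M. I. Rodas-Verde, H. Michinel and V. M. P\'erez-Garc\'{\i}a, Phys. Rev. Lett. {\bf 95}, 153903 (2005).

\bibitem{carpentier10} A. V. Carpentier, H. Michinel, D. N. Olivieri and D. Novoa, J. Phys. B {\bf 43}, 105302 (2010).

\bibitem{wright} E. M. Wright, G. I. Stegeman, C. T. Seaton, J. V. Moloney and A. D. Boardman, Phys. Rev. A {\bf 34}, 4442 (1986); E. M. Wright, D. R. Heatley and G. I. Stegeman, Phys. Rep. {\bf 194}, 309 (1990).

\bibitem{novoa08} D. Novoa, B. A. Malomed, H. Michinel and V. M. P\'erez-Garc\'{\i}a, Phys. Rev. Lett. {\bf 101}, 144101 (2008).

\bibitem{feijoo13} D. Feijoo, A. Paredes and H. Michinel, Phys. Rev. A {\bf 87}, 063619 (2013).

\bibitem{bnj} V. A. Brazhnyi, D. Novoa and C. P. Jisha, \emph{Dynamical generation of interwoven soliton trains by nonlinear emission in binary Bose-Einstein condensates}, arXiv:1307.4314 (2013).

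\bibitem{akhmediev} N. N. Akhmediev, Zh. Eksp. Teor. Fiz. {\bf 83}, 545 (1982).

\bibitem{jones} C. K. R. T. Jones and J. V. Moloney, Phys. Lett. A {\bf 117}, 175 (1986).

\bibitem{gss} M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. {\bf 74}, 160 (1987).

\bibitem{aceves} A. B. Aceves, J. V. Moloney and A. C. Newell, Phys. Rev. A {\bf 39}, 1809 (1989).

\bibitem{komech} A. I. Komech and A. A. Komech, Arch. Ration. Mech. Anal. {\bf 185}, 105 (2007).

\bibitem{geniet} F. Geniet and J. Leon, Phys. Rev. Lett. {\bf 89}, 134102 (2002).

\bibitem{tao} T. Tao, \emph{A global compact attractor for high-dimensional defocusing non-linear Schr\"odinger equations with potential}, arXiv:0805.1544 (2008).

\bibitem{cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, American Mathematical Society, Providence (2003), Chaps. 3--6.

\bibitem{faddeev} L. D. Faddeev and L. A. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons}, Springer, Berlin (1987), Part I.

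\end{thebibliography}
\end{document}
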